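\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\ud}{\triangleq}
\newcommand{\Inc}{\texttt{Inc}}
\newcommand{\eox}{\hfill$\Diamond$}

\title{Checking Language Inclusion by an Invariant of Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganty, Ranzato and Valero proved that the inclusion of a regular or context-free language in a language $L$ can be decided with any effective abstraction that represents $L$ exactly, is complete for concatenation with letters, and has no infinite ascending chain. We give a short proof of this theorem, for the same algorithm and for arbitrary closure operators. We substitute the finite sets computed by the algorithm for the variables of a sentential form, and observe that containment in a closed language survives each derivation step. The argument uses no fixpoint theorem, no fixpoint characterization of languages and no normal form, and it treats automata and grammars together. It also shows that completeness can be replaced by a weaker condition on the quotients of $L$.
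\end{abstract}

\section{Introduction}

Given two languages $L_1$ and $L_2$ of finite words, the inclusion problem asks whether every word of $L_1$ belongs to $L_2$. Antichain algorithms solve it without complementing $L_2$, both for automata~\cite{DDHR} and for grammars against automata~\cite{HM}. Ganty, Ranzato and Valero~\cite{GRV}, building on abstract interpretation~\cite{CC} and on work of Hofmann and Chen~\cite{HC}, explained these algorithms by a general theorem.

Their procedure generates larger and larger finite sets of words, one set for each state or variable in the description of $L_1$. It stops when a closure operator $\rho$ no longer distinguishes two consecutive rounds, and then tests the words found against $L_2$. The theorem states that this is a decision procedure whenever $\rho$ is effective, fixes $L_2$, is backward complete for concatenation with letters, and has no infinite ascending chain of closed sets. It is Theorem~4.7 of~\cite{GRV} for automata and Theorem~7.3 for grammars.

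The substance of the theorem is that no counterexample is lost by stopping. The original proof expresses $L_1$ as a least fixpoint, lifts completeness from letters to the whole system of equations, and then transfers it to the fixpoint. Doveri, Ganty and Weil-Kennedy~\cite{DGW} gave the simplest proof that we know of. It concerns closures induced by well-quasiorders, and it still passes through the least fixpoint.

We follow a derivation instead. Let $Y_X$ be the finite set computed for the variable $X$, and let $Y(\alpha)$ be the language obtained from a sentential form $\alpha$ by substituting $Y_X$ for each $X$. We show that
\begin{center}
\emph{the property $Y(\alpha)\subseteq L_2$ is preserved by every derivation step.}
\end{center}
For a start variable, this property is what the algorithm tests. For a terminal word $w$, it says that $w\in L_2$. Since a step rewrites a single position, preservation comes down to three inclusions.

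\paragraph{Structure of the Article.}
Section~\ref{sec:background} fixes the notation. Section~\ref{sec:main} contains the whole proof, which relies on no outside result. Section~\ref{sec:inst} reads off the statements of~\cite{GRV} for automata, grammars and quasiorders, and weakens the completeness hypothesis. Section~\ref{sec:related} compares the argument with earlier ones, and Section~\ref{sec:future} suggests further work.

\section{Background}\label{sec:background}

\subsection{Closure Operators}

Let $\Sigma$ be a finite alphabet. A \emph{closure} is a map $\rho\colon\wp(\Sigma^*)\to\wp(\Sigma^*)$ that is monotonic and satisfies $Z\subseteq\rho(Z)=\rho(\rho(Z))$ for all $Z$. A language $K$ is \emph{closed} if $\rho(K)=K$. For closed $K$, the definition gives
\begin{equation}\label{eq:closed}
Z\subseteq K \iff \rho(Z)\subseteq K .
\end{equation}
We call $\rho$ \emph{left complete} if $\rho(a\rho(Z))=\rho(aZ)$ for all $a\in\Sigma$ and $Z\subseteq\Sigma^*$, and \emph{right complete} if $\rho(\rho(Z)a)=\rho(Za)$ for all such $a$ and $Z$. These are the backward completeness conditions of~\cite{GRV}.

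\subsection{Languages}

A \emph{grammar} $\cG=\langle\cV,\Sigma,P,S\rangle$ has a finite set $\cV$ of variables, a finite set $P$ of productions $X\to\beta$ with $X\in\cV$ and $\beta\in(\cV\cup\Sigma)^*$, and a set $S\subseteq\cV$ of start variables. A derivation step has the form $\sigma X\tau\Rightarrow\sigma\beta\tau$ with $X\to\beta$ in $P$. We put
\[
W_X\ud\{w\in\Sigma^*\mid X\Rightarrow^* w\},\qquad \lang{\cG}\ud\textstyle\bigcup_{X\in S}W_X .
\]
The grammar is \emph{right-linear} if all right-hand sides lie in $\Sigma^*\cup\Sigma^*\cV$. Everything derived from a variable then lies in this set too, so each step of such a derivation has $\tau=\epsilon$. Symmetrically, $\cG$ is \emph{left-linear} if all right-hand sides lie in $\Sigma^*\cup\cV\Sigma^*$, and then each step has $\sigma=\epsilon$.

A vector $Y=\langle Y_X\rangle_{X\in\cV}$ of languages defines a substitution on $(\cV\cup\Sigma)^*$:
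\[
Y(X)\ud Y_X,\qquad Y(w)\ud\{w\}\ \text{ for } w\in\Sigma^*,\qquad Y(\alpha\alpha')\ud Y(\alpha)\,Y(\alpha') .
\]

\section{Kleene Iterates and Derivations}\label{sec:main}

Let $f_\cG$ be the map on vectors that applies every production once:
\[
f_\cG(Y)_X\ud\textstyle\bigcup_{(X\to\beta)\in P}Y(\beta).
\]
In this notation, the algorithm of~\cite{GRV} for checking $\lang{\cG}\subseteq L$ reads as follows.

\begin{center}
\fbox{\begin{tabular}{l}
\textbf{Algorithm} \Inc\\[2pt]
$Y:=\langle\varnothing\rangle_{X\in\cV}$;\\
\textbf{while} $\rho(f_\cG(Y)_X)\not\subseteq\rho(Y_X)$ for some $X\in\cV$ \textbf{do} $Y:=f_\cG(Y)$;\\
\textbf{return} \textit{true} if $\rho(Y_X)\subseteq L$ for all $X\in S$, and \textit{false} otherwise.
\end{tabular}}
\end{center}

\begin{definition}
A closure is \emph{$\cG$-complete} if it is both left and right complete, or it is left complete and $\cG$ is right-linear, or it is right complete and $\cG$ is left-linear.
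\end{definition}

\begin{lemma}[Invariant]\label{lem:inv}
Let $\rho$ be a $\cG$-complete closure, and let $Y$ be a vector such that
\begin{equation}\label{eq:stable}
Y(\beta)\subseteq\rho(Y_X)\quad\text{for every production } X\to\beta .
\end{equation}
Let $X_0\in\cV$ and let $K$ be a closed language containing $Y_{X_0}$. Then $X_0\Rightarrow^*\alpha$ implies $Y(\alpha)\subseteq K$. In particular, $W_{X_0}\subseteq K$.
\end{lemma}

\begin{proof}
The inclusion holds for $\alpha=X_0$. Consider a step $\sigma X\tau\Rightarrow\sigma\beta\tau$ of the derivation, and assume that $Y(\sigma X\tau)\subseteq K$. For all $u\in Y(\sigma)$ and $v\in Y(\tau)$,
\begin{align*}
u\,Y(\beta)\,v&\subseteq u\,\rho(Y_X)\,v &&\text{[by \eqref{eq:stable}]}\\
&\subseteq\rho(u\,Y_X\,v) &&\text{[by completeness]}\\
&\subseteq K &&\text{[by \eqref{eq:closed}, as $uY_Xv\subseteq Y(\sigma X\tau)\subseteq K$].}
\end{align*}
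Hence $Y(\sigma\beta\tau)\subseteq K$. The second line moves the letters of $u$ and $v$ inside $\rho$ one at a time, using $a\rho(Z)\subseteq\rho(a\rho(Z))=\rho(aZ)$ for those of $u$ and the mirror inclusion for those of $v$. If $\cG$ is right-linear then $v=\epsilon$, and if it is left-linear then $u=\epsilon$, so $\cG$-completeness suffices.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cG$ be a grammar, $L\subseteq\Sigma^*$ a language and $\rho$ a closure such that:
\begin{enumerate}
\item[\upshape(i)] $\rho$ is $\cG$-complete and $\rho(L)=L$;
\item[\upshape(ii)] there is no infinite strictly ascending chain of closed languages;
\item[\upshape(iii)] $\rho(Z)\subseteq\rho(Z')$ is decidable for finite $Z,Z'\subseteq\Sigma^*$;
\item[\upshape(iv)] $\rho(Z)\subseteq L$ is decidable for finite $Z\subseteq\Sigma^*$.
\end{enumerate}
Then \Inc{} decides $\lang{\cG}\subseteq L$. Moreover, its final vector satisfies $\rho(Y_X)=\rho(W_X)$ for all $X\in\cV$.
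\end{theorem}

\begin{proof}
Throughout the run, each $Y_X$ is a finite set of words derived from $X$, since $f_\cG$ preserves this property. By (iii) and (iv), all tests are therefore effective. The sets $Y_X$ only grow, because they start empty and $f_\cG$ is monotonic. Each pass through the loop strictly enlarges one of the finitely many closed sets $\rho(Y_X)$, so the loop ends by (ii).

On exit, \eqref{eq:stable} holds. Lemma~\ref{lem:inv} with $K=\rho(Y_X)$ gives
\[
Y_X\subseteq W_X\subseteq\rho(Y_X),
\]
and so $\rho(Y_X)=\rho(W_X)$. As $L$ is closed, \eqref{eq:closed} shows that $\rho(Y_X)\subseteq L$ if and only if $W_X\subseteq L$. Thus the answer is correct.
\end{proof}

\begin{example}\label{ex:count}
Let $\Sigma=\{a,b\}$, let $d(w)$ be the number of $a$'s in $w$ minus the number of $b$'s, and let $L=d^{-1}(0)$. Take the constant propagation abstraction of $d$: put $\rho(\varnothing)=\varnothing$, put $\rho(Z)=d^{-1}(k)$ if $d(Z)=\{k\}$, and put $\rho(Z)=\Sigma^*$ otherwise. Concatenating a letter shifts $d$ by a constant, so $\rho$ is left and right complete. Chains of closed sets have at most three elements, and the remaining hypotheses are clear.

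For the grammar $X\to aXbX\mid\epsilon$, the loop stops at $Y_X=\{\epsilon\}$, because $f_\cG(Y)_X=\{\epsilon,ab\}$ has the same closure $L$. The answer is \textit{true}. Along the derivation $X\Rightarrow aXbX\Rightarrow aaXbXbX$, the language $Y(\alpha)$ takes the values $\{\epsilon\}$, $\{ab\}$ and $\{aabb\}$, all contained in $L$. \eox
\end{example}

\section{Instantiating the Theorem}\label{sec:inst}

\subsection{Automata and Grammars}\label{sec:fa}

Let $\cA=\langle Q,\delta,I,F,\Sigma\rangle$ be a finite automaton. Its language is generated by the right-linear grammar $\cG$ with variables $Q$, start variables $I$, and productions $q\to aq'$ for $q'\in\delta(q,a)$ and $q\to\epsilon$ for $q\in F$. Here
\[
f_\cG(Y)_q=\{\epsilon\mid q\in F\}\cup\textstyle\bigcup_{a\in\Sigma,\ q'\in\delta(q,a)}aY_{q'},
\]
which is the function iterated in \cite[Theorem~4.7]{GRV}. The final test there compares $\rho(Y_q)$ with $L$ for $q\in I$ and, vacuously, with $\Sigma^*$ for the other states. So the two algorithms coincide, and Theorem~\ref{thm:main} gives that result, with left completeness alone.

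The version for right completeness comes from the left-linear grammar with start variables $F$ and productions $q'\to qa$ for $q'\in\delta(q,a)$ and $q\to\epsilon$ for $q\in I$. Finally, \cite[Theorem~7.3]{GRV} is the case of Theorem~\ref{thm:main} in which $\rho$ is complete on both sides and $\cG$ is in Chomsky normal form with a single start variable.

\subsection{Quasiorders}

A quasiorder $\leqslant$ on $\Sigma^*$ is a \emph{well-quasiorder} (wqo) if every infinite sequence $w_0,w_1,\dots$ has indices $i<j$ with $w_i\leqslant w_j$. It is \emph{left monotonic} if $x\leqslant y$ implies $ax\leqslant ay$ for all $a\in\Sigma$, and \emph{right monotonic} in the mirror case. It induces the closure $\rho_\leqslant(Z)\ud\{y\mid\exists x\in Z,\ x\leqslant y\}$. By Section~\ref{sec:fa}, the next statement contains Theorems~5.3, 5.5 and~7.5 of~\cite{GRV}.

\begin{corollary}\label{cor:wqo}
Let $L$ have decidable membership, and let $\leqslant$ be a decidable wqo with $\rho_\leqslant(L)=L$. With $\rho=\rho_\leqslant$, Algorithm \Inc{} decides $\lang{\cG}\subseteq L$ for right-linear $\cG$ if $\leqslant$ is left monotonic, for left-linear $\cG$ if $\leqslant$ is right monotonic, and for every $\cG$ if it is both.
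\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:main}.

(i) Left monotonicity gives $aZ\subseteq a\rho(Z)\subseteq\rho(aZ)$, and applying $\rho$ yields left completeness. The right side is symmetric.

(ii) Given closed sets $K_0\subsetneq K_1\subsetneq\cdots$, choose $w_i\in K_{i+1}\setminus K_i$. Then $w_i\leqslant w_j$ for some $i<j$, so $w_j\in K_{i+1}\subseteq K_j$, a contradiction.

(iii) and (iv) By \eqref{eq:closed}, the two tests amount to $Z\subseteq\rho(Z')$ and $Z\subseteq L$. They take finitely many comparisons and membership queries.
\end{proof}

Theorem~\ref{thm:main} is strictly more general than this corollary. For the language $L$ of Example~\ref{ex:count}, any wqo has $a^i\leqslant a^j$ for some $i<j$. Monotonicity on either side would then put $b^ia^j$ or $a^jb^i$ in $\rho_\leqslant(L)\setminus L$.

\subsection{Weakening Completeness}

To decide the inclusion, the invariant is needed only for $K=L$. This suggests a condition on the quotients $u^{-1}Lv^{-1}\ud\{w\mid uwv\in L\}$ alone.

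\begin{proposition}\label{prop:weak}
Assume \textup{(ii)--(iv)} of Theorem~\ref{thm:main}, and assume that $u^{-1}Lv^{-1}$ is closed for all $u,v\in\Sigma^*$. Then \Inc{} decides $\lang{\cG}\subseteq L$. For right-linear $\cG$ it suffices to assume closedness for $v=\epsilon$, and for left-linear $\cG$ it suffices to assume it for $u=\epsilon$.
\end{proposition}

\begin{proof}
Taking $u=v=\epsilon$ shows that $L$ is closed. Termination and the inclusions $Y_X\subseteq W_X$ did not use completeness, so the answer \textit{false} is correct by \eqref{eq:closed}. If the answer is \textit{true}, then $Y_{X_0}\subseteq L$ for all $X_0\in S$, and we repeat the proof of Lemma~\ref{lem:inv} with $K=L$. In the inductive step, $Y_X$ lies in the closed set $u^{-1}Lv^{-1}$. Hence so does $Y(\beta)\subseteq\rho(Y_X)$, which means that $uY(\beta)v\subseteq L$.
\end{proof}

Hypothesis (i) implies the corresponding assumption of the proposition: for $Z=u^{-1}Lv^{-1}$ it gives $u\rho(Z)v\subseteq\rho(uZv)\subseteq L$, that is, $\rho(Z)\subseteq Z$. The converse fails.

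\begin{example}
Let $\Sigma=\{a\}$ and $L=(aa)^*$. Let $\rho$ saturate a language for the partition of $\Sigma^*$ into $\{aa\}$, $L\setminus\{aa\}$ and $aL$. The quotients of $L$ are $L$ and $aL$, which are closed, and (ii)--(iv) hold. However, $\rho$ is complete on neither side, since $a^4$ belongs to $a\rho(\{a\})=\rho(\{a\})a$ but not to $\rho(\{aa\})$. \eox
\end{example}

\section{Relationship to Earlier Proofs}\label{sec:related}

The algorithm and Theorem~\ref{thm:main}, up to the form of the grammar, are due to Ganty, Ranzato and Valero. Our termination argument and the extension of completeness from letters to words also occur in~\cite{GRV}. What differs is the proof that $W_X\subseteq\rho(Y_X)$.

In~\cite{GRV}, this inclusion rests on the fixpoint characterization of languages~\cite{GR}, on the completeness of $\rho$ for products and for the equation system (Theorems~4.3 and~7.2 there), and on a comparison of concrete and abstract iterates (Theorem~3.1 there), which invokes fixpoint transfer~\cite{CC}. The proof of Doveri, Ganty and Weil-Kennedy \cite[Section~3]{DGW}, written for monotonic wqos and Chomsky normal form, has three stages:
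\begin{enumerate}
\item[(1)] the vector $\langle W_X\rangle_X$ is the least fixpoint of $f_\cG$ and the union of all its iterates;
\item[(2)] $f_\cG$ preserves the quasiorder lifted to vectors of languages;
\item[(3)] by induction, every later iterate is subsumed by the one at which the algorithm stops, and hence so is the union.
\end{enumerate}
Stage (3) can be shortened by the standard remark that $\rho(Y)$ is a pre-fixpoint of $f_\cG$, in the style of up-to techniques~\cite{BGGP}. That route still needs the least fixpoint characterization in (1) and the counterpart of (2) for closures.

Lemma~\ref{lem:inv} replaces all three stages. Of (1) we keep only the evident fact that computed words are derivable. The converse, which requires splitting a derivation into derivations of the symbols of a right-hand side, is never used. Nor do we consider the iterates beyond the stopping point, or apply $f_\cG$ to a closed vector.

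The idea behind the lemma has a close precedent in grammatical inference. In the distributional learning of Clark and Yoshinaka (see~\cite{Yos,KY}), a variable can be represented by a finite set of words. A rule is then regarded as correct when every context that sends the set of its left-hand side into the target language does the same for its right-hand side, and correct rules do not overgenerate. Our contribution is to recognize the exit test of \Inc{} as a certificate of this kind, and to obtain the inclusion theorem from it directly. For inclusion between automata, Proposition~\ref{prop:weak} is akin to the result of Abdulla et al.~\cite{ACHMV} that antichain pruning may use any relation on states that implies language inclusion.

\section{Future Work}\label{sec:future}

Lemma~\ref{lem:inv} does not depend on how the vector $Y$ was found, so it should also shorten correctness proofs for implementations that choose their own order of exploration. It would be interesting to see whether a similar invariant simplifies the quasiorder-based algorithms for infinite words surveyed in~\cite{DGW}, where two families of words, prefixes and periods, must be handled together.

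\end{document}
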